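# Stable torsion length in graphs of groups: rationality over finite edge groups, transcendence over cyclic ones

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G_{tor}$ be the subgroup generated by the torsion elements of a group $G$. For $g\in G_{tor}$, let $\mathrm{tl}(g)$ be the least number of torsion elements with product $g$. The *stable torsion length* is
$$\mathrm{stl}_G(g)=\lim_n \mathrm{tl}(g^n)/n=\inf_n \mathrm{tl}(g^n)/n .$$
Call $G$ *stl-null* if $\mathrm{stl}_G$ vanishes on $G_{tor}$. All torsion, torsion-free and nilpotent groups are stl-null, and so are crystallographic groups [AC].

### Previous results

Avery and Chen [AC] proved that stl is rational and computable in free products of **finite** groups. They also cover elements of $A*B$ whose syllables generate finite subgroups of $A$ and $B$. They leave infinite factors open, even infinite torsion groups [AC, §5.4]. Their algorithm enumerates doubly exponentially many surfaces, and they sketch a polynomial-time method for cyclic factors.

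Jaspars [J] proved that the stable conjugation-invariant word norm is rational in free groups and virtually free Coxeter groups. His method needs a context-free word problem, so it applies only to virtually free groups. Fournier-Facio, Lotz and Marquis ask whether stable reflection length is rational in all Coxeter groups [FLM, Question 1.18]. I know of no earlier irrational value of stl.

### New results

**Theorem A.** *Let $G$ be the fundamental group of a graph of groups with finite edge groups and stl-null vertex groups. Then $\mathrm{stl}_G(g)\in\mathbb Q$ for every $g\in G_{tor}$.*

Neither the graph nor the vertex groups need satisfy any finiteness condition. In particular, stl is rational in all finitely generated virtually free groups and in free products of arbitrary torsion groups. For free products, this is the analogue of Chen's theorem on stable commutator length [C]. Theorem A follows from a combination theorem for conjugation-invariant norms (Theorem 4), which also settles new cases of the question in [FLM].

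**Theorem B.** *Let $G$ be given by a finite graph of groups with finite edge groups, and let $g\in G_{tor}$ be given as a word.*

1. *If the vertex groups are finite, $\mathrm{stl}_G(g)$ is computable in polynomial time. The graph, multiplication tables and edge maps may be part of the input.*
2. *If the vertex groups are torsion groups with solvable word problem, the rational number $\mathrm{stl}_G(g)$ is computable.*

The next theorem shows that "finite edge groups" cannot be replaced by "cyclic edge groups" in Theorem A, even for hyperbolic groups.

Let $F$ be free on $t,z_1,\dots,z_{10},z'_1,\dots,z'_{10}$. Put $x=z_1\cdots z_{10}$, $y=z'_1\cdots z'_{10}$, and
$$r_1=x^2\,t\,yx^{-1}\,t^{-1},\qquad r_2=y\,t\,x^{-1}t^{-1},\qquad r_3=xyx^{-1}\,t\,x^{-1}t^{-1}.$$
Let $\mathcal R$ consist of the 23 elements $z_i,z'_i,r_i$.

**Theorem C.** *The group*
$$G=\langle F,\ a_\rho\ (\rho\in\mathcal R)\mid a_\rho^2=(a_\rho\rho)^2=1\rangle$$
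*is hyperbolic. It is the fundamental group of a finite tree of stl-null groups with infinite cyclic edge groups. Moreover*
$$\mathrm{stl}_G(x)=4\sum_{n\ge1}\frac{|U_n|}{2^n},\qquad\text{where } U_0=0,\ U_1=1,\ U_{n+1}=U_n-2U_{n-1},$$
*and this number is transcendental.*

I use Bass–Serre theory [Se] freely. Other borrowed ideas are credited where they occur.

## 2. An editing formula

A *norm* on a group will mean a function $\nu$ to $\mathbb Z_{\ge0}$ that is symmetric, subadditive and conjugation-invariant, with $\nu(1)=0$. The pseudometric $d(a,b)=\nu(ab^{-1})$ is bi-invariant, so
$$d(a_1\cdots a_n,\ b_1\cdots b_n)\le\sum_i d(a_i,b_i).\tag{1}$$

Let $G$ be the tree product of groups $G_v$ over a tree $Y$. Regard $Y$ as a strict fundamental domain in the Bass–Serre tree $T$. The group of an edge $vw$ is $G_v\cap G_w$.

Suppose the $G_v$ carry norms $\nu_v$, with pseudometrics $d_v$, that agree on the edge groups. The *induced norm* $\nu(g)$ is the minimum of $\sum\nu_{v_i}(s_i)$ over all expressions of $g$ as a product of conjugates of elements $s_i\in G_{v_i}$.

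Fix a vertex $o\in Y$. A *word* is a nonempty sequence $(a_1,v_1)\cdots(a_n,v_n)$ with $a_i\in G_{v_i}$, in which consecutive *types* $v_i$ are equal or adjacent and $v_1=v_n=o$. Its *value* is $a_1\cdots a_n$. Every element of $G$ is the value of a word.

The vertices $\tilde v_i=a_1\cdots a_{i-1}v_i$ form a walk in $T$, possibly with pauses. The walk is closed if the value is $1$. A nonconstant closed walk in a tree backtracks, which gives:

**(R)** *A word of value $1$ whose types are not all equal contains a block of constant type $w$, flanked on both sides by letters of one type $v\ne w$, whose product lies in $G_v\cap G_w$.*

An *edit* of a word $(a_i,v_i)_i$ is a word $(b_i,v_i)_i$ of value $1$ with the same types. Its *cost* is $\sum d_{v_i}(a_i,b_i)$.

The following lemma is a tree-product version of Slutsky's Graev metrics on amalgams [Sl] and of the cancellation formulas in [D, BGKM].

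**Lemma 1.** *If a word $W$ has value $g$, the least cost $f(W)$ of an edit of $W$ equals $\nu(g)$.*

*Proof.* Since $\nu\le\nu_v$ on $G_v$, (1) gives $f(W)\ge\nu(g)$.

We show that $f$ is invariant under the moves
$$(a,v)(a',v)\leftrightarrow(aa',v),\qquad (a,v)(c,w)(a',v)\leftrightarrow(aca',v),$$
where $w$ is adjacent to $v$ and $c\in G_v\cap G_w$.

An edit of the shorter word gives an edit of the longer word of equal cost: among the displayed letters, change only $a$. Conversely, for the first move, multiply the two edited letters and use (1).

For the second move, let $c$ be in position $i$ and be edited to $b_i$. If $b_i\in G_v$, then $d_w(c,b_i)=d_v(c,b_i)$, and we again multiply the edited letters.

Suppose $b_i\notin G_v$. In the closed walk of the edited word, $\tilde v_{i-1}$ and $\tilde v_{i+1}$ are then distinct neighbours of $\tilde v_i$. The rest of the walk joins them, so $\tilde v_j=\tilde v_i$ for some $j\ne i$. Assume $j>i$; the other case is symmetric. Then $v_j=w$ and $h=b_{i+1}\cdots b_{j-1}\in G_w$. Replace
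$$b_i\ \text{ by }\ c,\qquad b_j\ \text{ by }\ (h^{-1}c^{-1}b_ih)\,b_j .$$
The value is unchanged. The cost at $i$ drops by $d_w(c,b_i)$, and the cost at $j$ rises by at most that amount. We are now in the case $b_i\in G_v$. This proves invariance.

By (R), the moves reduce every word of value $1$ to $(1,o)$. If $W$ and $W'$ have equal values, the moves therefore connect both to $WW'^{-1}W'$. So $f(W)$ depends only on $g$.

Finally, take an optimal expression $g=\prod h_is_ih_i^{-1}$. Spell each $h_i$ by letters whose types run from $o$ to $v_i$, and spell $h_i^{-1}$ by the formal inverse. Editing each $s_i$ to $1$ costs $\nu(g)$. ∎

## 3. Polyhedral norms and Theorem A

Let $\Gamma$ be a finite directed graph whose edge set $E$ is labelled by elements of a normed group $(G,\nu)$. Paths are directed and nonempty, and may repeat edges. Write $\bar\pi$ for the product of the labels along a path $\pi$. For $\omega\in\mathbb R^E$, write $\omega(\pi)$ for the total weight of $\pi$. For vertices $p,q$, put
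$$\mathcal P(\Gamma,p,q)=\{(\omega,s)\in\mathbb R^E\times\mathbb R:\ s\le\omega(\pi)+\nu(\bar\pi)\text{ for all paths }\pi:p\to q\}.$$

**Definition.** The norm $\nu$ is *polyhedral* if every such set is a rational polyhedron, that is, is defined by finitely many non-strict rational linear inequalities.

Edges lying on no path $p\to q$ contribute unconstrained coordinates, so we always discard them. Rational polyhedra are closed under finite intersections, and under images and preimages by rational linear maps.

**Lemma 2.** *If $\nu$ is polyhedral, then $\lim\nu(g^n)/n$ is rational for every $g$.*

*Proof.* Let $\Gamma$ be one loop labelled $g$. The slice $s=0$ of $\mathcal P$ is the half-line $\omega\ge-\inf_n\nu(g^n)/n$. ∎

**Lemma 3.** *If $\nu(g^n)=o(n)$ for every $g$, then $\nu$ is polyhedral.*

*Proof.* To each path $\pi:p\to q$ associate the vector in $\mathbb Z_{\ge0}^E\times\mathbb Z_{\ge0}$ consisting of its edge multiplicities and $\nu(\bar\pi)$. By Dickson's lemma, there are finitely many paths $\pi_1,\dots,\pi_m$ such that each of these vectors dominates the vector of some $\pi_i$ coordinatewise. We claim that $\mathcal P(\Gamma,p,q)$ is defined by
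$$s\le\omega(\pi_i)+\nu(\bar\pi_i)\quad(1\le i\le m),\qquad \omega(\gamma)\ge0\quad(\gamma\text{ a simple directed cycle}).$$

The cycle inequalities are necessary. Indeed, inserting $\gamma^n$ into a fixed path $p\to q$ that meets $\gamma$ gives $s\le n\,\omega(\gamma)+o(n)$.

For sufficiency, let $\pi$ dominate $\pi_i$. The difference of their edge multiplicities is a nonnegative circulation, hence a sum of simple directed cycles. So $\omega(\pi)\ge\omega(\pi_i)$. Also $\nu(\bar\pi)\ge\nu(\bar\pi_i)$, and the claim follows. ∎

**Theorem 4.** *In the setting of §2, suppose that the edge groups are finite and each $\nu_v$ is polyhedral. Then the induced norm $\nu$ is polyhedral.*

The shortcuts in the proof play the role of the nonterminals of a context-free grammar; compare [J]. Here there are infinitely many production rules.

*Proof.* Consider $\mathcal P(\Gamma,p_0,q_0)$. If there is no path $p_0\to q_0$, there is nothing to prove.

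Replace each edge by a directed path spelling a word with the same value. The old set $\mathcal P$ is a coordinate slice of the new one. We may thus assume that each edge has a type $v$ and a label in $G_v$, and that every path $p_0\to q_0$ spells a word.

Let $Y_0$ be the finite subtree of types that occur. Choose a finite set $C\subset G$ containing $1$ and the edge groups of $Y_0$. For each $c\in C$ and each pair $p,q$ joined by a path $p\to q$, add a *shortcut* edge $[p,q,c]$ from $p$ to $q$, labelled $c$. Call the enlarged graph $\Gamma^+$.

Consider the following conditions on a weighting $\omega$ of $\Gamma^+$:
$$\omega[p,q,c]\le\omega(\pi)+d_v(\bar\pi,c).\tag{2}$$
Here $v\in Y_0$, $c\in C\cap G_v$, and $\pi:p\to q$ is any path in $\Gamma^+$ with all labels in $G_v$.

For fixed $v,p,q,c$, these conditions define a rational polyhedron. To see this, take the subgraph with labels in $G_v$. Duplicate each edge ending at $q$, making the copy end at a new vertex $q'$, with the same weight and with its label multiplied on the right by $c^{-1}$. Then apply the polyhedrality of $\nu_v$ to paths $p\to q'$.

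There are finitely many $v,p,q,c$, so (2) defines a rational polyhedron. The theorem now follows by projection from the next claim.

**Claim.** *$(\omega,s)\in\mathcal P(\Gamma,p_0,q_0)$ if and only if $\omega$ has an extension to $\Gamma^+$ satisfying (2) and $s\le\omega[p_0,q_0,1]$.*

Suppose $(\omega,s)\in\mathcal P$. Define the *canonical extension*
$$\omega[p,q,c]=\inf\{\omega(\pi)+d(\bar\pi,c):\ \pi:p\to q\text{ in }\Gamma\}.\tag{3}$$
This is finite. Indeed, attaching a fixed prefix and suffix turns $\pi$ into a path $p_0\to q_0$, and changes both the weight and the norm by bounded amounts. Clearly $s\le\omega[p_0,q_0,1]$. To obtain (2), replace each shortcut in $\pi$ by a path in $\Gamma$ that nearly attains its infimum, and apply (1) and $d\le d_v$.

Conversely, suppose an extension satisfies (2). Let $\pi:p_0\to q_0$ be a path in $\Gamma^+$ whose edges are given types in $Y_0$ so that it spells a word. We show that, for every edit of this word,
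$$\omega[p_0,q_0,1]\le\omega(\pi)+\text{cost}.\tag{4}$$

Induct on the number of changes of type. If there are none, (4) follows from (1) and (2).

Otherwise, apply (R) to the edited word. We get a subpath $\pi':p\to q$ of type $w$, flanked by letters of type $v$, whose edited letters have product $c\in G_v\cap G_w$. The cost on this block is at least $d_w(\bar\pi',c)$. Replace $\pi'$ by the shortcut $[p,q,c]$, give it type $v$, and leave it unedited. The result is an edit of a word with fewer changes of type. By (2), the right side of (4) has not increased. This proves (4).

By Lemma 1, (4) gives $s\le\omega(\pi)+\nu(\bar\pi)$ for all paths $p_0\to q_0$ in $\Gamma$. ∎

**Proof of Theorem A.** Every torsion element fixes a vertex of the Bass–Serre tree $T$.

Since the edge groups are finite, the quotient map $G_v\to G_v/(G_v)_{tor}$ extends to $G$ by killing the other vertex groups and the stable letters. This extension kills every torsion element. Hence $G_{tor}\cap G_v=(G_v)_{tor}$.

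The group $G_{tor}$ is generated by elements that fix vertices, so $T/G_{tor}$ is a tree [Se, I.5.4]. Thus $G_{tor}$ is a tree product of conjugates of the groups $(G_v)_{tor}$ over finite groups.

Give each factor its own torsion length. These norms agree on edge groups, where they equal $1$ off the identity. They are polyhedral by Lemma 3. Their induced norm is $\mathrm{tl}_G$, because every torsion element is conjugate in $G_{tor}$ into a factor. Apply Theorem 4 and Lemma 2. ∎

**Corollary 5.** *Suppose a Coxeter group is a tree product, over finite subgroups, of standard parabolic subgroups that are products of finite and affine Coxeter groups. Then its stable reflection length is rational.*

*Proof.* The restriction of reflection length to each vertex group is bounded [MP], hence polyhedral by Lemma 3. These restrictions induce reflection length, since each reflection is conjugate into a vertex group. Apply Theorem 4 and Lemma 2. ∎

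## 4. Proof of Theorem B

The vertex groups are torsion groups, so $G_{tor}$ is the kernel of the map from $G$ to the fundamental group of the underlying graph. It is the tree product over the universal cover $Y$ of that graph. Each $\nu_v$ equals $1$ off the identity.

Write $g$ as a loop in the graph of groups and lift it to $Y$. This gives a word in the sense of §2, whose length $L$ is polynomial in the input size.

Let $\Gamma$ be the directed $L$-cycle spelling this word from a vertex $0$. Give each edge weight $-\lambda/L$. Then $(\omega,0)\in\mathcal P(\Gamma,0,0)$ exactly when $\lambda\le\mathrm{stl}(g)$. By the Claim,
$$\mathrm{stl}(g)=\max\{\lambda:\ \text{some shortcut weights satisfy (2) and }\omega[0,0,1]\ge0\}.\tag{5}$$
Whether a label lies in a given $G_v$ is decided by following the finite edge groups along $Y_0$.

**Part 1.** Take $C=\bigcup_{v\in Y_0}G_v$. It suffices to impose (2) on paths of length at most two. Indeed, these constraints let us replace two consecutive edges labelled $a,b\in G_v$ by a shortcut labelled $ab$ without increasing the weight.

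So (5) is a linear program with $L^2|C|+1$ variables and polynomially many constraints. Its coefficients have $O(\log L)$ bits. Linear programs are solvable in polynomial time [K].

**Part 2.** First note that
$$\mathrm{tl}(h)\ge\mathrm{stl}(h)+1\qquad(1\ne h\in G_{tor}).\tag{6}$$
Indeed, if $h=t_1\cdots t_k$ with each $t_i$ torsion, then $h^n$ is the product of $n(k-1)$ torsion elements and $t_k^n$.

Let $C$ consist of $1$ and the edge groups of $Y_0$. Call a simple directed cycle of $\Gamma^+$ *local* if all its labels lie in one $G_v$ with $v\in Y_0$. Using the word problems, compute $N\ge1$ such that $\bar\gamma^N=1$ for every local cycle $\gamma$.

Suppose that $g$ has infinite order and $\lambda\le\mathrm{stl}(g)$. We claim that the canonical extension (3) satisfies
$$\omega(\gamma)\ge1/N\quad\text{for every local cycle }\gamma.\tag{7}$$
Replace the shortcuts of $\gamma$, labelled $c_i$, by arbitrary paths $\pi_i$ in $\Gamma$ with the same endpoints. The resulting closed path winds $n\ge1$ times around $\Gamma$. It has weight $-n\lambda$, and its label $h$ is conjugate to $g^n$. By (1) and (6),
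$$\sum_i d(\bar\pi_i,c_i)\ge d(h,\bar\gamma)\ge\frac{\mathrm{tl}(h^N)}N\ge n\lambda+\frac1N .$$
Taking infima over the $\pi_i$ proves (7).

Once (7) is imposed, we need (2) only for paths of length at most $NL$. Indeed, $\Gamma^+$ has $L$ vertices, so from a longer path we can successively delete $N$ simple cycles and leave a nonempty path. This lowers the weight by at least $1$, and raises $d_v(\bar\pi,c)$ by at most $1$. Induction on length gives the remaining constraints.

Adding (7) therefore turns (5) into an explicit finite linear program, with optimum $\mathrm{stl}(g)$ when $g$ has infinite order. If $g$ has finite order, every feasible $\lambda$ is at most $\mathrm{stl}(g)=0$. In both cases, output the optimum if it is positive and $0$ otherwise. ∎

## 5. Proof of Theorem C

### 5.1. Structure of the group

The group $G$ is a tree product over a star. The centre is $F$, the leaves are the infinite dihedral groups $D_\rho=\langle a_\rho,\rho\rangle$, and the edge groups are $\langle\rho\rangle$. All vertex groups are stl-null. Each $\rho$ is a product of two involutions. Every nontrivial torsion element of $G$ is an involution conjugate into some $D_\rho$.

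Each $r_i$ has the cyclically reduced form $u\,t\,u'\,t^{-1}$, with $u,u'$ nontrivial words not involving $t$. The three words $u$ are distinct up to inversion. So no element of $\mathcal R$ is a proper power, and no two are conjugate up to inversion. The edge groups therefore form a malnormal family in $F$.

It follows that segments of length three in the Bass–Serre tree have trivial stabilizer. An acylindrical finite graph of hyperbolic groups with quasi-isometrically embedded edge groups has hyperbolic fundamental group [BF]. Hence $G$ is hyperbolic.

### 5.2. A linear contraction

The subgroup $F_2=\langle x,y\rangle$ is free on $x,y$. Write $[w]\in\mathbb Z^2$ for the exponent-sum vector of $w\in F_2$.

The subgroup $K\le F_2$ of elements with even $x$-exponent is free on
$$u_1=x^2,\qquad u_2=y,\qquad u_3=xyx^{-1}.$$
Define $\varphi:K\to F_2$ by $\varphi(u_1)=xy^{-1}$ and $\varphi(u_2)=\varphi(u_3)=x$. Then
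$$r_i=u_i\,t\,\varphi(u_i)^{-1}t^{-1},\qquad [\varphi(w)]=M[w],\qquad M=\begin{pmatrix}1/2&1\\-1/2&0\end{pmatrix}.$$

For $\xi\in\mathbb R^2$ put $|\xi|_*=|\xi_1|/2+|\xi_2|$, so that $|[u_i]|_*=1$. Induction gives $M^ke_1=2^{-k}(U_{k+1},-U_k)$. Hence
$$\theta:=\sum_{k\ge0}|M^ke_1|_*=2\sum_{n\ge1}\frac{|U_n|}{2^n}.$$
With $\beta=(1+\sqrt{-7})/2$, we have $U_n=(\beta^n-\bar\beta^n)/\sqrt{-7}$ and $|\beta|=\sqrt2$. Thus $\theta\le4(1+\sqrt2)/\sqrt7<4$.

We prove that $\mathrm{stl}_G(x)=2\theta$.

### 5.3. The upper bound

We use two classical facts about primitive elements of $F_2$.

* They are exactly the elements represented by nonseparating simple closed curves on the once-punctured torus (Nielsen).
* A cyclically reduced primitive word is *monotone*: no letter occurs together with its inverse [CMZ].

The subgroup $K$ corresponds to a double cover, which is a twice-punctured torus. The element $u_3u_2^{-1}=[x,y]$ encircles one puncture. The map $\varphi$ fills in that puncture and then applies an isomorphism, since $xy^{-1},x$ is a basis of $F_2$.

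Each component of the preimage of a nonseparating simple curve is simple and homologically nontrivial in the closed torus. So it is nonseparating after the filling. Hence, if $w$ is primitive, $\varphi(w^2)$ is a power of a primitive element.

Put $g_0=x$, and let $g_{k+1}$ be a cyclic reduction of $\varphi(g_k^2)$. Each $g_k$ is a cyclically reduced power of a primitive element, so it is monotone. Also $[g_k]=2^kM^ke_1$.

A monotone word $w\in K$ with $[w]=(2a,b)$ is a product of $|a|+|b|=|[w]|_*$ letters $u_i^{\pm1}$. To see this, read $w$ in the two-vertex Schreier graph of $K$. Every letter $y^{\pm1}$ contributes one generator, and so does every second letter $x^{\pm1}$.

Since $u_i=r_i\cdot t\varphi(u_i)t^{-1}$ and $\mathrm{tl}(r_i)\le2$, (1) gives
$$\mathrm{tl}(w)\le2|[w]|_*+\mathrm{tl}(\varphi(w)).$$
Taking $w=g_k^{2n}$ and letting $n\to\infty$ yields
$$\mathrm{stl}(g_k)\le2|[g_k]|_*+\tfrac12\,\mathrm{stl}(g_{k+1}).$$
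Finally, $\mathrm{tl}(x),\mathrm{tl}(y)\le20$, so $\mathrm{stl}(g_m)\le40|[g_m]|_*$. Therefore
$$\mathrm{stl}(x)\le2\sum_{k<m}|M^ke_1|_*+40|M^me_1|_*\longrightarrow2\theta .$$

### 5.4. The lower bound

For each $j\in\mathbb Z$, choose a functional $\sigma_j(\xi)=\pm\xi_1/2\pm\xi_2$ with $\sigma_j(M^je_1)=|M^je_1|_*$. Put
$$h_j=\sum_{k\ge0}\sigma_{j+k}\circ M^k.$$
Using $Me_2=e_1$ and $\theta<4$, we get
$$h_j-h_{j+1}\circ M=\sigma_j,\qquad h_0(e_1)=\theta,\qquad |h_j(\xi)|\le\theta|\xi_1|+(1+\theta)|\xi_2|\le9\|\xi\|_\infty.\tag{8}$$

Let $R$ be the rose with fundamental group $F$.

**Lemma 6.** *Let $\Sigma_0$ be a compact oriented planar surface, possibly disconnected, with no closed components. Suppose it maps to $R$ so that one boundary circle reads $x^{-n}$, with $n\ge1$, and every other boundary circle reads a nonzero power of an element of $\mathcal R$. Then $-\chi(\Sigma_0)\ge n\theta$.*

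*Proof.* All boundary words have $t$-exponent zero. By planarity, the map lifts to the corresponding infinite cyclic cover of $R$. This cover is a line of $t$-edges with a rose at each integer *level*. Put the circle $x^{-n}$ at level $0$.

Make the map transverse to the midpoints of the $t$-edges. Remove closed curves from their preimage by compressing and discarding spheres. This does not increase $-\chi$. The preimage now consists of $D$ arcs, where $D$ is the total number of copies of the words $r_i^{\pm1}$ on the boundary.

Cut along these arcs, and call the resulting components *faces*. Each face $\Phi$ has a level $j(\Phi)$, and
$$-\chi(\Sigma_0)=D-\sum_\Phi\chi(\Phi).\tag{9}$$

A copy of $r_i^{\varepsilon}$, with $\varepsilon=\pm1$, contributes a *lower corner* reading $u_i^\varepsilon$ at some level $j$, and an *upper corner* reading $\varphi(u_i)^{-\varepsilon}$ at level $j+1$. Assign to this copy, and to both its corners, the number
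$$\eta=\varepsilon\,\sigma_j([u_i])\in\{\pm1\}.$$
Let $E$ be the sum of $\eta$ over the $D$ copies.

Each boundary circle of a face reads either a power of one $z_i$ or $z'_i$, or a word in $x,y$. Let $[\Phi]\in\mathbb Z^2$ be the total exponent-sum vector of the circles of the second kind. By (8),
$$\sum_\Phi h_{j(\Phi)}([\Phi])=E-n\theta.\tag{10}$$

*Disc faces.* The boundary circles of $\Sigma_0$ are essential in $R$. So the boundary of a disc face alternates between cutting arcs and corners. It reads the identity of $F_2$, so $[\Phi]=0$.

At level $j$, both ends of a lower corner lie over the $t$-edge from $j$ to $j+1$. Both ends of an upper corner lie over the $t$-edge from $j-1$ to $j$. Hence the corners of a disc face are all lower or all upper.

As $M$ is invertible, in either case $\sum\varepsilon[u_i]=0$ over these corners. So there are at least two corners, and their numbers $\eta$ sum to zero. Each disc face thus contributes at least $2$ to
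$$\sum_{\text{all corners}}(1-\eta)=2(D-E).$$
All terms of this sum are nonnegative, so there are at most $D-E$ disc faces.

*Other faces.* We use Kneser's degree inequality. If $f:(\Phi,\partial\Phi)\to(S,\partial S)$ is a map of compact connected oriented surfaces with $\chi(\Phi)\le0$ and $\chi(S)<0$, then $|\chi(\Phi)|\ge|\deg f|\,|\chi(S)|$. (This follows from the formula $2|\chi|$ for the relative simplicial volume of such surfaces.)

Let $S$ be the sphere with eleven holes, with boundary loops $z_1,\dots,z_{10},x^{-1}$. Killing the $z'_i$ maps a face $\Phi$ to $S$. Every boundary circle of $\Phi$ goes, up to homotopy, to a possibly trivial power of a boundary loop. We obtain a map of pairs. Its degree, read off at the boundary loop $x^{-1}$, is $\pm[\Phi]_1$.

Thus $-\chi(\Phi)\ge9|[\Phi]_1|$ if $\Phi$ is not a disc. The same holds for the second coordinate. By (8),
$$-\chi(\Phi)\ge-h_{j(\Phi)}([\Phi]).$$
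By (10), the faces other than discs contribute at least $n\theta-E$ to (9). Altogether,
$$-\chi(\Sigma_0)\ge D-(D-E)+(n\theta-E)=n\theta.\qquad∎$$

Now build a space with fundamental group $G$. For each $\rho$, join the loop $\rho$ in $R$ by a cylinder to the loop $\rho$ in a space $X_\rho=K(D_\rho,1)$.

Let $H=\mathrm{tl}(x^n)$. As in [AC], there is a map to this space from a connected planar surface $\Sigma$ with $H+1$ boundary circles. One reads $x^{-n}$. The others, called holes, represent involutions in the spaces $X_\rho$.

Make the map transverse to the middle circles of the cylinders, with as few preimage circles as possible. Each preimage circle then has nonzero degree. Otherwise, we could replace its side not containing $x^{-n}$ by a disc and push that disc off the middle circle. This would remove a preimage circle without adding holes.

Cut along the preimage circles. The part $\Sigma_0$ lying over $R$ satisfies Lemma 6. Every other component $P$ has $l\ge1$ cut circles and some number $H_P$ of holes. If $l=1$ then $H_P\ge2$, since nonzero powers of $\rho$ have infinite order. In all cases,
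$$-\chi(P)=l+H_P-2\ge H_P/2.$$
Summing gives $H-1=-\chi(\Sigma)\ge n\theta+H/2$. Hence $\mathrm{tl}(x^n)\ge2n\theta+2$.

Together with §5.3, this proves $\mathrm{stl}_G(x)=2\theta$.

### 5.5. Transcendence

It remains to show that $\tau=\sum_{n\ge1}|U_n|/2^n$ is transcendental. Shirmohammadi and Worrell [SW] prove transcendence for sums of this kind using continued fractions and the Subspace Theorem. I claim no novelty for this step, and include a proof of the case needed.

Write $\beta=\sqrt2\,e^{i\pi\alpha}$ and $k=\mathbb Q(\sqrt{-7})$. The only roots of unity in $k$ are $\pm1$. So $\beta/\bar\beta$ is not a root of unity, and $\alpha$ is irrational. For $n\ge1$, $U_n$ is nonzero and has sign $s_n=(-1)^{\lfloor n\alpha\rfloor}$. This sign sequence is not periodic.

Let $p/q$ be a convergent of $\alpha$, let $q'$ be the next denominator, and put $\epsilon=(-1)^p$. For $1\le n<q'$, the distance from $n\alpha$ to $\mathbb Z$ is at least $|q\alpha-p|$. Hence $s_{n+q}=\epsilon s_n$ in this range.

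Extend $s_1,\dots,s_q$ to a sequence $s'$ by the rule $s'_{n+q}=\epsilon s'_n$. It agrees with $s$ for $n<q+q'$, but not for all $n$. Thus $\tau_q=\sum s'_nU_n/2^n$ satisfies
$$0<\tau-\tau_q=O(2^{-(q+q')/2}).$$

We have $U_n/2^n=(\bar\beta^{-n}-\beta^{-n})/\sqrt{-7}$. Also $\sum s'_n\beta^{-n}=A/(\beta^q-\epsilon)$ for some $A\in\mathbb Z[\beta]$. Since $(\bar B-B)/\sqrt{-7}\in\mathbb Z$ for all $B\in\mathbb Z[\beta]$, we get $\tau_q=P/Q$ with $P\in\mathbb Z$ and
$$Q=|\beta^q-\epsilon|^2=2^q-\epsilon\beta^q-\epsilon\bar\beta^q+1\in\mathbb Z.$$

Denominators of convergents at least double every two steps, so $q'\ge\sqrt2\,q$ infinitely often. Along an infinite set of such $q$, with $\epsilon$ constant,
$$0<Q\tau-P=O(2^{-q/5}).\tag{11}$$
In particular, $\tau$ is irrational.

We use the Subspace Theorem in the following form [BG, Ch. 7]. Let $S$ be a finite set of places of $k$ containing the infinite place. For each $v\in S$, let $L_{v,1},\dots,L_{v,m}$ be independent linear forms in $m$ variables with algebraic coefficients. Then, for $\delta>0$, the nonzero $S$-integral vectors $X$ with
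$$\prod_{v\in S}\prod_i|L_{v,i}(X)|_v\le\mathrm{Ht}(X)^{-\delta}$$
lie in finitely many proper subspaces of $k^m$. We normalize so that $|\cdot|_\infty=|\cdot|^2$ and the product formula holds, and put $\mathrm{Ht}(X)=\prod_v\max_i|X_i|_v$.

Suppose $\tau$ is algebraic. Let $S$ consist of the infinite place and the places above $2$. Take $X=(2^q,\beta^q,\bar\beta^q,1,P)$. Use the coordinate forms, except that at infinity we replace $X_5$ by
$$\tau(X_1-\epsilon X_2-\epsilon X_3+X_4)-X_5.$$
The first four coordinates are $S$-units and $P$ is an integer. By (11), the double product is $O(2^{-2q/5})$, while $\mathrm{Ht}(X)=O(4^q)$. So for infinitely many $q$ there is a fixed nontrivial relation
$$c_12^q+c_2\beta^q+c_3\bar\beta^q+c_4+c_5P=0,\qquad c_i\in k.$$

Dividing by $2^q$ and letting $q\to\infty$ gives $c_1+c_5\tau=0$. The number $\tau$ is real and irrational, so $\tau\notin k$. Hence $c_1=c_5=0$.

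The nontrivial power sum $c_2\beta^q+c_3\bar\beta^q+c_4$ then has infinitely many zeros. No ratio of two of $\beta,\bar\beta,1$ is a root of unity, so this contradicts the Skolem–Mahler–Lech theorem. Theorem C is proved. ∎

**Remark.** The group in Theorem C has $G/G_{tor}\cong\mathbb Z$. The results here do not decide whether stl is rational in every hyperbolic group generated by torsion.
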